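\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\phi}{\varphi}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Fbar}{\bar{\mathbb{F}}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lfrak}{\mathfrak{L}}
\newcommand{\Mfrak}{\mathfrak{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Connectedness of Kisin varieties by induction]{Connectedness of Kisin varieties for $\GL_2$\\ by induction on the colength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hellmann's theorem that every Kisin variety of an absolutely simple $\phi$-module of rank $2$ is geometrically connected. The proof is one induction on the colength of Frobenius-stable sublattices. It needs no building, no stratification and no classification of $\phi$-modules. It also yields the generalisation to higher rank and cocharacters $(a,b,\dots,b)$ due to Chen and Nie.
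\end{abstract}
\maketitle

\section{Introduction}

The finite flat models of a mod $p$ Galois representation of a $p$-adic field $K$ are the points of a projective scheme, introduced by Kisin in \cite{Kisin} in order to study the components of flat deformation rings. Bounding the Frobenius by a cocharacter $\nu$, one obtains the \emph{Kisin varieties} of Pappas and Rapoport \cite{PR}. In dimension $2$, and for the cocharacter that occurs in modularity lifting theorems, their connected components were found by Kisin \cite[2.5]{Kisin}, Gee \cite{Gee} and Imai \cite{Imai}. Hellmann proved connectedness for absolutely irreducible representations of dimension $2$ and all $\nu$, first for totally ramified $K$ in \cite{H1} and then in general in \cite{H2}. Chen and Nie \cite{CN} found a second proof, which applies in every dimension if the components of $\nu$ have the form $(a,b,\dots,b)$. They also showed that connectedness can fail for other cocharacters. The purpose of this paper is to give an elementary proof.

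Here is the statement. Let $p$ be any prime and let $k$ be a finite extension of $\Fbb_p$. To an \'etale $\phi$-module $(N,\Phi)$ of rank $d$ over $(\Fbar\otimes_{\Fbb_p}k)((u))$ and a dominant cocharacter $\nu$ of $\Res_{k/\Fbb_p}\GL_d$ one attaches the variety $C_\nu(\Phi)$ of lattices $\Mfrak\subset N$ for which the position of $\Phi(\phi^\ast\Mfrak)$ relative to $\Mfrak$ is bounded by $\nu$. It may be empty, and we count the empty variety as connected.

\begin{theo}[{\cite[Theorems 1.1 and 4.1]{H2}}]\label{main}
If $(N,\Phi)$ is simple of rank $2$, then $C_\nu(\Phi)$ is connected for every dominant cocharacter $\nu$.
\end{theo}

As we work over $\Fbar$, this is geometric connectedness for data defined over a finite field. Simplicity is also meant over $\Fbar$, as in \cite[Theorem 4.1]{H2}; see Remark \ref{absolute}.

Both earlier proofs start from Caruso's classification of simple $\phi$-modules \cite{Caruso}. Hellmann uses it to locate the fixed point of $\Phi$ in a product of Bruhat-Tits trees. He then studies the fibers of the projections to the factors and moves lattices towards the fixed point along explicit rational curves. Chen and Nie pass to a minuscule cocharacter of a larger group and stratify the variety by Iwahori orbits. They compute the dimensions of the strata by means of a Lang map, and show combinatorially that exactly one stratum has dimension zero.

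We use no normal form for $\Phi$ and no distinguished point. After a twist, the points of $C_\nu(\Phi)$ are $\Phi$-stable lattices, and any two of them have the same colength in their sum $\Lfrak$. We show that the stable sublattices of $\Lfrak$ of given colength form a \emph{non-empty} connected variety whenever the obvious numerical condition holds. This is proved by shrinking $\Lfrak$ one step at a time. There is one projective space of possible steps for each embedding $k\hookrightarrow\Fbar$. Steps at different embeddings commute, so the non-emptiness in the induction hypothesis forces the resulting connected pieces to meet. Simplicity is used only to see that $\Phi$ is nilpotent on $\Lfrak/u\Lfrak$.

Several ingredients are borrowed. Induction by modifications of length one is a standard method for Hilbert and Quot schemes of points, see for instance \cite{EL}. The twist is also the first step in the proof of \cite[Theorem 4.1]{CN}, and proper maps with connected fibers are used in \cite{H2} as well. Sums and intersections of stable lattices are the analogue of Raynaud's operations on finite flat models \cite[2.2]{Raynaud}, and Lemma \ref{nilpotent} is the usual lifting of a unit root vector, compare \cite[1.2]{Kisin}. The use of commuting steps is familiar from chip-firing games \cite{BLS}. What we add is the inductive statement, Proposition \ref{induction}, and its proof.

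In the last section we recall how the theorem gives the following result of \cite{H2}. Here $p>2$, and $R^{{\rm fl},\mu}$ is the part of Hodge type $\mu$ of the generic fiber of the flat deformation ring of an absolutely irreducible flat representation of dimension $2$.

\begin{cor}\label{corintro}
For every Hodge type $\mu$, the ring $R^{{\rm fl},\mu}$ has connected spectrum.
\end{cor}

\section{Notations}

Varieties are reduced and defined over $\Fbar$, and we identify them with their sets of closed points. Dimensions of vector spaces are taken over $\Fbar$ unless another field is named. We put $n=[k:\Fbb_p]$, and the index $i$ runs over $\Z/n\Z$.

The endomorphism $\phi$ of $(\Fbar\otimes_{\Fbb_p}k)((u))$ is $\Fbar$-linear and raises $u$ and the elements of $k$ to the $p$-th power. This ring is a product of $n$ copies of $\Fbar((u))$, which $\phi$ permutes cyclically. An \'etale $\phi$-module of rank $d$ is therefore a sum $N=\bigoplus_i N_i$ of $\Fbar((u))$-vector spaces of dimension $d$, together with an additive map $\Phi:N\to N$ which takes a basis of $N_{i-1}$ to a basis of $N_i$ and satisfies
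\[\Phi(f(u)x)=f(u^p)\Phi(x)\qquad\text{for } f\in\Fbar((u)),\ x\in N.\]
In particular $\Phi$ is injective and $\Fbar$-linear.

A \emph{lattice} is a sum $\Mfrak=\bigoplus_i\Mfrak_i$ of $\Fbar[[u]]$-lattices $\Mfrak_i\subset N_i$. The lattices are the points of the affine Grassmannian of $\Res_{k/\Fbb_p}\GL_d$. We write $\langle\Phi\Mfrak_{i-1}\rangle=\Phi(\phi^\ast\Mfrak_{i-1})$ for the $\Fbar[[u]]$-span of $\Phi(\Mfrak_{i-1})$.

A dominant cocharacter is a tuple $\nu=(\nu_i)$ of non-increasing sequences $\nu_i\in\Z^d$. The \emph{Kisin variety} $C_\nu(\Phi)$ is the closed subvariety of the affine Grassmannian consisting of those $\Mfrak$ for which the elementary divisors $\lambda_i=(\lambda_{i,1}\geq\dots\geq\lambda_{i,d})$ of $\langle\Phi\Mfrak_{i-1}\rangle$ with respect to $\Mfrak_i$ satisfy $\lambda_i\leq\nu_i$ in the dominance order, for all $i$. We only consider cocharacters of the form
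\begin{equation}\label{shape}
\nu_i=(a_i,b_i,\dots,b_i),\qquad r_i:=a_i-b_i\geq 0.
\end{equation}
For $d=2$ every dominant cocharacter has this form.

Replacing $\Phi|_{N_{i-1}}$ by $u^{-b_i}\Phi|_{N_{i-1}}$ for all $i$ subtracts $b_i$ from each $\lambda_{i,j}$, and does not change the $\Phi$-stable submodules of $N$. We may thus assume that
\begin{equation}\label{normal}
\nu_i=(r_i,0,\dots,0).
\end{equation}
Call a lattice $\Mfrak$ \emph{stable} if $\Phi(\Mfrak)\subset\Mfrak$, and in this case put
\[h_i(\Mfrak)=\dim\Mfrak_i/\langle\Phi\Mfrak_{i-1}\rangle.\]
The inequality $\lambda_i\leq(r_i,0,\dots,0)$ says that the $\lambda_{i,j}$ are non-negative with sum $r_i$. Hence, under the assumption \eqref{normal},
\begin{equation}\label{points}
C_\nu(\Phi)=\{\Mfrak\text{ stable}\mid h_i(\Mfrak)=r_i\text{ for all }i\}.
\end{equation}

The sum and the intersection of two stable lattices are stable. The \emph{colength} of an inclusion of lattices $\Mfrak\subset\Lfrak$ is the tuple $c=(c_i)$ with $c_i=\dim\Lfrak_i/\Mfrak_i$. We order such tuples componentwise, write $|c|=\sum_i c_i$, and denote the $i$-th unit vector by $e_i$. For a stable lattice $\Lfrak$ and a tuple of integers $c\geq0$ let
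\[X(\Lfrak,c)=\{\Mfrak\subset\Lfrak\text{ stable of colength }c\}.\]
This is a projective subvariety of the affine Grassmannian. Indeed, its members contain $u^{|c|}\Lfrak$, so it is cut out of a product of Grassmannians of the spaces $\Lfrak_i/u^{|c|}\Lfrak_i$ by the closed condition of invariance under the linear maps $u$ and $\Phi$.

\section{Two Lemmas on stable lattices}

The first lemma computes the numbers $h_i$ for a sublattice.

\begin{lem}\label{length}
If $\Lfrak$ is stable and $\Mfrak\in X(\Lfrak,c)$, then
\[h_i(\Mfrak)=h_i(\Lfrak)+pc_{i-1}-c_i\qquad\text{for all }i.\]
\end{lem}
\begin{proof}
Choose a basis $(x_j)$ of $\Lfrak_{i-1}$ and integers $m_j$ such that $(u^{m_j}x_j)$ is a basis of $\Mfrak_{i-1}$. Then $\langle\Phi\Lfrak_{i-1}\rangle$ and $\langle\Phi\Mfrak_{i-1}\rangle$ have the bases $(\Phi(x_j))$ and $(u^{pm_j}\Phi(x_j))$, so their quotient has dimension $pc_{i-1}$. Therefore
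\[c_i+h_i(\Mfrak)=\dim\Lfrak_i/\langle\Phi\Mfrak_{i-1}\rangle=h_i(\Lfrak)+pc_{i-1}.\qedhere\]
\end{proof}

For a stable lattice $\Lfrak$, let $P_i(\Lfrak)$ be the variety of sublattices of colength $e_i$ that contain $u\Lfrak+\Phi(\Lfrak)$. Such sublattices are automatically stable. They correspond to the hyperplanes in $\Lfrak_i/(u\Lfrak_i+\langle\Phi\Lfrak_{i-1}\rangle)$. By Nakayama's lemma, $P_i(\Lfrak)$ is thus a non-empty projective space if $h_i(\Lfrak)>0$, and it is empty if $h_i(\Lfrak)=0$.

\begin{lem}\label{nilpotent}
Assume that $N$ has no $\Phi$-stable submodule of rank $1$, and let $\Lfrak$ be a stable lattice. Then every stable lattice $\Mfrak\subsetneq\Lfrak$ is contained in a member of some $P_i(\Lfrak)$. In particular $h_i(\Lfrak)>0$ for some $i$.
\end{lem}
\begin{proof}
We claim that $\Phi$ is nilpotent on $\Lfrak/u\Lfrak$. If not, $\Phi^n$ has an eigenvalue $\alpha\in\Fbar^\times$ on some $\Lfrak_i/u\Lfrak_i$. Lift an eigenvector to $x\in\Lfrak_i$ and put $\Psi=\alpha^{-1}\Phi^n$. From $\Psi(x)-x\in u\Lfrak_i$ we get
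\[\Psi^{m+1}(x)-\Psi^m(x)\in u^{p^{nm}}\Lfrak_i\qquad\text{for all }m\geq0.\]
So $\Psi^m(x)$ converges to a vector $y$ with $\Phi^n(y)=\alpha y$, and $y\neq0$ because $y\equiv x$ modulo $u\Lfrak_i$. Then $y,\Phi(y),\dots,\Phi^{n-1}(y)$ span a $\Phi$-stable submodule of rank $1$, which is a contradiction.

The quotient $\Lfrak/(\Mfrak+u\Lfrak)$ is non-zero by Nakayama's lemma, and by the claim $\Phi$ is not surjective on it. Hence $\Mfrak_i+u\Lfrak_i+\Phi(\Lfrak_{i-1})\neq\Lfrak_i$ for some $i$. Any hyperplane of $\Lfrak_i$ containing the left hand side defines a member of $P_i(\Lfrak)$ containing $\Mfrak$. For the last assertion take $\Mfrak=u\Lfrak$.
\end{proof}

\section{The simple case}

The rank plays no role in the argument, so we prove the following statement. For $d=2$ it is Theorem \ref{main}, and for simple $N$ of rank $d\geq 2$ it is \cite[Theorem 4.1]{CN}.

\begin{theo}\label{general}
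Let $(N,\Phi)$ be an \'etale $\phi$-module without a $\Phi$-stable submodule of rank $1$, and let $\nu$ be as in \eqref{shape}. Then $C_\nu(\Phi)$ is connected.
\end{theo}

We need one topological fact: if $Y\to P$ is a morphism of projective varieties with non-empty connected fibers and $P$ is connected, then $Y$ is connected. Indeed, two disjoint closed sets covering $Y$ are unions of fibers, so their images are disjoint closed sets covering $P$.

\begin{prop}\label{induction}
Let $(N,\Phi)$ be as in the theorem. Let $\Lfrak$ be a stable lattice and let $c\geq0$ be a tuple of integers such that
\begin{equation}\label{numerical}
h_i(\Lfrak)+pc_{i-1}-c_i\geq0\qquad\text{for all }i.
\end{equation}
Then $X=X(\Lfrak,c)$ is non-empty and connected.
\end{prop}
\begin{proof}
We argue by induction on $|c|$, for all $\Lfrak$ at once. If $c=0$, then $X$ is a point, so let $c\neq0$. Suppose that $\Lfrak'\subset\Lfrak$ is stable of colength $c'$, where $0\neq c'\leq c$. By Lemma \ref{length}, the left hand side of \eqref{numerical} is the same for $(\Lfrak',c-c')$ as for $(\Lfrak,c)$. The induction hypothesis therefore shows that
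\begin{equation}\label{hypothesis}
\{\Mfrak\in X\mid\Mfrak\subset\Lfrak'\}=X(\Lfrak',c-c')\ \text{ is non-empty and connected.}
\end{equation}
Let $I$ be the set of indices $i$ with $c_i>0$ and $h_i(\Lfrak)>0$. For $i\in I$ put
\[Z_i=\{\Mfrak\in X\mid\Mfrak\subset\Lfrak'\text{ for some }\Lfrak'\in P_i(\Lfrak)\}.\]
These sets cover $X$: by Lemma \ref{nilpotent} each $\Mfrak\in X$ lies in a member of some $P_i(\Lfrak)$, and this forces $i\in I$. It remains to check three assertions.

\smallskip
\noindent (i) \emph{The set $I$ is non-empty.} Suppose it is empty. Then $c_i>0$ implies $h_i(\Lfrak)=0$, and hence $c_{i-1}>0$ by \eqref{numerical}. Starting from an index with $c_i>0$ and going around $\Z/n\Z$, we find that all $h_i(\Lfrak)$ vanish. This contradicts Lemma \ref{nilpotent}.

\smallskip
\noindent (ii) \emph{Each $Z_i$ is non-empty and connected.} It is the image of the projective variety
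\[Y_i=\{(\Lfrak',\Mfrak)\in P_i(\Lfrak)\times X\mid\Mfrak\subset\Lfrak'\}.\]
The fibers of $Y_i\to P_i(\Lfrak)$ are non-empty and connected by \eqref{hypothesis}, and the base is a non-empty projective space. So $Y_i$ is non-empty and connected.

\smallskip
\noindent (iii) \emph{Any two of the $Z_i$ meet.} For $i\neq j$ in $I$, choose $\Lfrak'\in P_i(\Lfrak)$ and $\Lfrak''\in P_j(\Lfrak)$. Then $\Lfrak'\cap\Lfrak''$ is stable of colength $e_i+e_j\leq c$. By \eqref{hypothesis} it contains a member of $X$, which lies in $Z_i\cap Z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume \eqref{normal}. Let $\Mfrak,\Mfrak'\in C_\nu(\Phi)$, and let $c,c'$ be their colengths in the stable lattice $\Lfrak=\Mfrak+\Mfrak'$. By \eqref{points} and Lemma \ref{length},
\[h_i(\Lfrak)+pc_{i-1}-c_i=r_i=h_i(\Lfrak)+pc'_{i-1}-c'_i\qquad\text{for all }i.\]
Thus $c_i-c'_i=p(c_{i-1}-c'_{i-1})=\dots=p^n(c_i-c'_i)$, so that $c=c'$. Both points therefore lie in $X(\Lfrak,c)$. This variety is contained in $C_\nu(\Phi)$, again by \eqref{points} and Lemma \ref{length}. It is connected by Proposition \ref{induction}, since $r_i\geq0$.
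\end{proof}

\begin{rem}\label{absolute}
Suppose that $(N,\Phi)$ is defined over a finite field $\Fbb$.

\noindent (i) In the proof of Lemma \ref{nilpotent} we can choose $x$ such that $\alpha$ and $x$, and hence $y$, are defined over a finite extension of $\Fbb$. So in Theorem \ref{main} it is enough to assume simplicity over every finite extension of $\Fbb$.

\noindent (ii) Simplicity over $\Fbb$ alone is not enough. Take $k=\Fbb_p$, $\nu=(p-1,0)$ and $\Phi=A\phi$ on $\Fbb((u))^2$, where $A\in\GL_2(\Fbb)$ has irreducible characteristic polynomial. This module is simple over $\Fbb$, as a stable line would reduce modulo $u$ to an eigenline of $A$ in $\Fbb^2$. The lattice $\Lfrak=\Fbar[[u]]^2$ is stable with $h_0(\Lfrak)=0$. Lemma \ref{length}, applied to $\Lfrak\subset\Lfrak+\Mfrak$, shows that it contains every stable lattice $\Mfrak$. The same lemma then gives $C_\nu(\Phi)=X(\Lfrak,1)$. This variety consists of two points, corresponding to the eigenlines of $A$ in $\Fbar^2$.
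\end{rem}

\section{Application to deformation spaces}

This section follows \cite[Section 5]{H2} and is not used above. Let $p>2$, let $K$ be a finite extension of $\Q_p$ with residue field $k$, and let $\bar\rho:G_K\to\GL_2(\Fbb)$ be flat and absolutely irreducible, with $\Fbb$ finite of characteristic $p$. Denote by $R^{\rm fl}$ its flat deformation ring \cite{Rama}. A Hodge type $\mu$ is a family of pairs $\mu_\psi=(a_\psi\geq b_\psi)$ with entries in $\{0,1\}$, indexed by the embeddings $\psi:K\hookrightarrow\bar\Q_p$. Choose a finite extension $E$ of $W(\Fbb)[1/p]$ over which $\mu$ is defined. Then $\Spec R^{{\rm fl},\mu}$ is the open and closed subscheme of $\Spec(R^{\rm fl}\otimes_{W(\Fbb)}E)$ on which the labelled Hodge-Tate weights are given by $\mu$.

Let $K_\infty/K$ be generated by a compatible system of $p$-power roots of a uniformizer, and let $(N_{\bar\rho},\Phi_{\bar\rho})$ be the \'etale $\phi$-module corresponding to $\bar\rho(-1)|_{G_{K_\infty}}$ under Fontaine's equivalence \cite[A]{Fontaine}. Let $\nu$ be the cocharacter whose component at an embedding $k\hookrightarrow\Fbar$ is the sum of the $\mu_\psi$ over the $\psi$ inducing this embedding. We use the following result of Kisin \cite[Corollary 2.4.10]{Kisin}: the connected components of $\Spec R^{{\rm fl},\mu}$ correspond bijectively to those of $C_\nu(\Phi_{\bar\rho})$, regarded as a scheme over the residue field of $E$.

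\begin{proof}[Proof of Corollary \ref{corintro}]
Wild inertia is a normal pro-$p$ subgroup of $G_K$, so it acts trivially in the irreducible representation $\bar\rho(-1)$. As $K_\infty/K$ is totally wildly ramified, $G_{K_\infty}$ surjects onto the tame quotient of $G_K$. Hence $\bar\rho(-1)|_{G_{K_\infty}}$ is absolutely irreducible, and $(N_{\bar\rho},\Phi_{\bar\rho})$ is simple over every finite extension of $\Fbb$. By Theorem \ref{main} and Remark \ref{absolute}\,(i), the variety $C_\nu(\Phi_{\bar\rho})$ is geometrically connected, and Kisin's result applies.
\end{proof}

\end{document}
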